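\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FG}{\operatorname{FG}}
\newcommand{\GFG}{\operatorname{GFG}}
\newcommand{\AFG}{\operatorname{AFG}}
\newcommand{\EPR}{\operatorname{EPR}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\spf}{\operatorname{spf}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\OG}{\mathcal{O}_G}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Realising formal groups using all coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strickland's theorem that good formal groups have
functorial realisations as even periodic ring spectra. The functor is a
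colimit over finite sets of coordinates, so compatibility with composition
comes straight from a universal property.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an affine scheme. By a \emph{formal group} over $S$ we mean a
commutative formal group scheme $G$ that admits a \emph{coordinate}, that is,
a function $x$ vanishing at zero with $\OG=\OS[\![x]\!]$. A morphism
$p\colon H\to G$ consists of a map of base schemes and an isomorphism of $H$
with the pullback of $G$. We call the resulting category $\FG$. As in
\cite{rfg}, the prime $2$ is inverted throughout.

Write $\EPR$ for the category of commutative ring objects $E$ in the homotopy
category of spectra that have $\pi_1E=0$ and a unit in $\pi_2E$. Each has a
formal group $\Gamma E=\spf(E^0\mathbb{C}P^\infty)$ over $\spec(\pi_0E)$, and
the realisation problem asks for a section of
$\Gamma\colon\EPR^\op\to\FG$ over a large subcategory.

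For Landweber exact formal groups, a section comes from the exact functor
theorem; see \cite{la} and \cite[Proposition 8.43]{fsfg}. Many other formal
groups can be realised by the methods of \cite{ekmm,pmm}, working with modules
over the periodic bordism spectrum $MP$. These methods start from a
coordinate, so they apply directly only to morphisms that preserve the chosen
coordinates. Strickland's idea in \cite{rfg} was to treat several coordinates
at once, using one smash factor of $MP$ for each. He calls $G$ \emph{good} if
it has a coordinate $x_0$ such that every list of coordinates
$x_0,\ldots,x_r$ has a strong realisation over the $(r+1)$-fold smash power of
$MP$; the definitions are recalled in Section~\ref{sec-real}. He shows that
all formal groups over fields are good, as are those of the periodic forms of
$BP$, $P(n)$, $k(n)$ and $E(n)$ at odd primes.

We shall use only one consequence of goodness: every finite set of coordinates
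can be enlarged to a finite set that has a strong realisation. Call a formal
group with this property \emph{adequate}, and let $\GFG\subseteq\AFG$ be the
full subcategories of $\FG$ on the good and the adequate formal groups. Our
purpose is to prove the following.

\begin{theorem}\label{thm-main}
There is a functor $R\colon\AFG\to\EPR^\op$ with a natural isomorphism
$\Gamma RG\simeq G$. In particular, there is such a functor on $\GFG$.
\end{theorem}

The statement about $\GFG$ is the main theorem of \cite{rfg}, numbered 1.6
there, and the proof in that paper is the only one we know of. It singles out
certain \emph{good maps} of ring spectra, defined by zigzags through rings
over $MP\wedge MP$. An auxiliary groupoid is shown to be nonempty and
connected, so that each morphism of formal groups is induced by just one good
map \cite[Proposition 4.2]{rfg}. Further arguments show that identities are
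good and, by a construction over $MP\wedge MP\wedge MP$, that composites of
good maps are good \cite[Lemma 4.3 and Proposition 4.4]{rfg}. The functor is
then obtained by inverting an equivalence of categories.

The zigzags arise because one returns to a single coordinate after each
morphism. We let the set of coordinates grow instead, and put
\[ RG=\varinjlim_X E(G,X), \]
where $E(G,X)$ is the strong realisation belonging to a finite set $X$ of
coordinates. A morphism $p\colon H\to G$ gives a map $E(G,X)\to E(H,Y)$ as
soon as $Y$ contains $p^*X$, and these maps compose correctly because they are
unique. None of the steps listed above is then needed. The proof, in
Section~\ref{sec-proof}, uses the definitions of \cite{rfg} but none of its
lemmas. Afterwards we check that it yields Strickland's functor on $\GFG$.

Removing a choice by a colimit over all sufficiently large choices is a
familiar device. A close parallel is the use of ``all possible coordinates''
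in $p$-adic Hodge theory, as in \cite[Section 12.2]{bms}.

The freedom to enlarge $X$ also makes examples easy to find. In the appendix,
on which Theorem~\ref{thm-main} does not depend, we show that every formal
group over a localised complete intersection of countable type over
$\Z[\half]$ is adequate.

\section{Preliminaries}

Let $MP=\bigvee_{n\in\Z}\Sigma^{2n}MU[\half]$. The definition of goodness
refers to a cofibrant, strictly commutative model of this ring spectrum
\cite[Section 2.2]{rfg}, and we use the same model.

For a finite nonempty set $X$, let $MP^X$ be the smash product of copies of
$MP$ indexed by $X$. This is their coproduct as strictly commutative ring
spectra \cite[Chapter VII]{ekmm}. Hence any function $\alpha\colon X\to Y$,
injective or not, induces a map $MP^X\to MP^Y$ that takes the factor $x$ to
the factor $\alpha(x)$, and this is functorial in $\alpha$.

\begin{definition}
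An \emph{$X$-ring} is a commutative ring object $A$ in the derived category of
$MP^X$-modules such that $\pi_1A=0$.
\end{definition}

We form derived categories by inverting the weak equivalences among all
modules. Restriction of scalars is then a lax symmetric monoidal functor which
leaves underlying spectra unchanged and is compatible with composition of ring
maps. This has the following consequences.

\begin{itemize}
\item[(a)] An $X$-ring $A$ has an underlying object of $\EPR$, also written
$A$. Each $x\in X$ determines a coordinate $t_x$ on $\Gamma A$, namely the
image of the standard coordinate for $MP$ under the map $MP\to MP^X\to A$
given by the factor $x$. Maps of $X$-rings preserve these coordinates.
\item[(b)] A function $\alpha\colon X\to Y$ lets us regard $Y$-rings and their
maps as $X$-rings and their maps, with $t_x=t_{\alpha(x)}$. The underlying
objects and maps in $\EPR$ do not change. Restricting along two functions in
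turn is the same as restricting along their composite.
\end{itemize}

\begin{lemma}\label{lem-iso}
Let $f$ be a map in $\EPR$, or a map of $X$-rings. If $\Gamma f$ is an
isomorphism, then so is $f$.
\end{lemma}

\begin{proof}
The map of base schemes is an isomorphism, so $\pi_0f$ is bijective. The odd
homotopy groups vanish, and $f$ carries a unit of degree $2$ to a unit, so
$\pi_*f$ is bijective. Thus $f$ is invertible, and the inverse of a ring map
is a ring map.
\end{proof}

\section{Strong realisations}\label{sec-real}

\begin{definition}\label{defn-strong}
Let $X$ be a finite nonempty set of coordinates on a formal group $G$. A
\emph{realisation} of $(G,X)$ is an $X$-ring $A$ together with an isomorphism
$\Gamma A\simeq G$ under which $t_x$ corresponds to $x$ for all $x\in X$. We
use this isomorphism to identify $\Gamma A$ with $G$. The realisation is
\emph{strong} if it has the following universal property:
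\begin{quote}
for every $X$-ring $B$ and every morphism $p\colon\Gamma B\to G$ with
$p^*x=t_x$ for all $x\in X$, there is exactly one map of $X$-rings
$f\colon A\to B$ with $\Gamma f=p$.
\end{quote}
We call $X$ \emph{admissible} if $(G,X)$ has a strong realisation.
\end{definition}

The same wording applies to a list $x_0,\ldots,x_r$ of coordinates, possibly
with repetitions: one uses $\{0,\ldots,r\}$-rings and matches $t_i$ with
$x_i$. In that form it is \cite[Definitions 3.9 and 3.10]{rfg}. The
equivalent formulation in terms of $\pi_0$ is recalled in the appendix.

\begin{definition}\label{defn-good}
Following \cite[Definition 3.12]{rfg}, we call a coordinate $x_0$
\emph{multirealisable} if all finite lists of coordinates beginning with $x_0$
have strong realisations, and we call $G$ \emph{good} if it has such a
coordinate. We call $G$ \emph{adequate} if each finite set of coordinates on
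$G$ is contained in an admissible set.
\end{definition}

If $x_0$ is multirealisable, then any finite set of coordinates containing
$x_0$ is admissible, as we see by listing its elements with $x_0$ first. So
good formal groups are adequate.

\section{Proof of the main theorem}\label{sec-proof}

For each adequate $G$ and each admissible set $X$ of coordinates on $G$,
choose a strong realisation $E(G,X)$.

Let $p\colon H\to G$ be a morphism in $\AFG$, and let $X$ and $Y$ be
admissible sets for $G$ and $H$ with $p^*X\subseteq Y$. Regard $E(H,Y)$ as an
$X$-ring by means of $p^*\colon X\to Y$. Its coordinates are then
$t_x=p^*x$, so Definition~\ref{defn-strong} provides a unique map of $X$-rings
\[ p_{YX}\colon E(G,X)\to E(H,Y) \qquad\text{with}\qquad \Gamma p_{YX}=p. \]
By uniqueness, $1_{XX}$ is the identity. Moreover, given a morphism
$q\colon K\to H$ in $\AFG$ and an admissible set $Z\supseteq q^*Y$, we have
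\begin{equation}\label{eq-comp}
 q_{ZY}\circ p_{YX}=(pq)_{ZX},
\end{equation}
because by (b) both sides are maps of $X$-rings $E(G,X)\to E(K,Z)$ that
induce $pq$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As $G$ is adequate, its admissible sets are directed by inclusion. By
\eqref{eq-comp}, the maps $1_{X'X}\colon E(G,X)\to E(G,X')$ for
$X\subseteq X'$ form a directed system in $\EPR$, and by Lemma~\ref{lem-iso}
they are isomorphisms. In any category, a directed system of isomorphisms has
a colimit, to which every term maps isomorphically. We can therefore define
\[ RG=\varinjlim_X E(G,X), \qquad
   i_X\colon E(G,X)\xrightarrow{\ \simeq\ }RG. \]

Given $p\colon H\to G$ and an admissible $X$, choose an admissible
$Y\supseteq p^*X$ and form $i_Y\circ p_{YX}\colon E(G,X)\to RH$. Two cases of
\eqref{eq-comp} read
\[ 1_{Y'Y}\circ p_{YX}=p_{Y'X} \qquad\text{and}\qquad
   p_{YX'}\circ 1_{X'X}=p_{YX}. \]
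The first shows that our map is unchanged when $Y$ is enlarged, so it is
independent of $Y$. The second shows that these maps are compatible as $X$
varies. Hence there is a unique map $Rp\colon RG\to RH$ such that
\begin{equation}\label{eq-R}
 Rp\circ i_X=i_Y\circ p_{YX}\qquad\text{whenever }p^*X\subseteq Y.
\end{equation}
Taking $p=1$ and $Y=X$ gives $R1=1$. For $q\colon K\to H$ and an admissible
$Z\supseteq q^*Y$ we have
\[ Rq\circ Rp\circ i_X=i_Z\circ q_{ZY}\circ p_{YX}
   =i_Z\circ(pq)_{ZX}=R(pq)\circ i_X, \]
so $R$ is a functor $\AFG\to\EPR^\op$.

Finally, the isomorphism $\Gamma i_X\colon\Gamma RG\to G$ is independent of
$X$, because $\Gamma 1_{X'X}=1$. Applying $\Gamma$ to \eqref{eq-R} gives
$\Gamma i_X\circ\Gamma Rp=p\circ\Gamma i_Y$, so it is natural.
\end{proof}

\begin{remark}
Two strong realisations of $(G,X)$ are related by a unique isomorphism of
$X$-rings inducing the identity of $G$. By uniqueness again, these
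isomorphisms commute with the maps $p_{YX}$. Thus $R$ is independent of our
choices, up to canonical natural isomorphism.
\end{remark}

The theorem is now proved, and we close by comparing $R$ with the functor of
\cite{rfg}. Let $x$ and $y$ be multirealisable coordinates on $G$ and $H$. We
drop the braces from one-element sets, and put $E=E(G,x)$ and $F=E(H,y)$. A map
$E\to F$ in $\EPR$ is \emph{good} in Strickland's sense if it has the form
$g^{-1}f$ for a diagram
\[ E\xrightarrow{\ f\ }A\xleftarrow[\simeq]{\ g\ }F. \]
Here $A$ is a $\{0,1\}$-ring, $f$ is a map of rings over the copy of $MP$
indexed by $0$, and $g$ is an isomorphism of rings over the copy indexed by
$1$. His functor sends $p\colon H\to G$ to the good map that induces it, so
the next result identifies it with the restriction of $R$ to $\GFG$.

\begin{proposition}
The map $i_y^{-1}\circ Rp\circ i_x$ is the only good map $E\to F$ that induces
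$p$.
\end{proposition}

\begin{proof}
The set $Y=\{p^*x,y\}$ is admissible, and by \eqref{eq-R} the map in question
is $1_{Yy}^{-1}\circ p_{Yx}$. This induces $p$. To see that it is good, regard
$E(H,Y)$ as a $\{0,1\}$-ring via $0\mapsto p^*x$ and $1\mapsto y$.

Now let $g^{-1}f$ be any good map inducing $p$. Then $\Gamma g$ makes $A$ a
realisation of the list $(p^*x,y)$. This list has a strong realisation $A'$,
obtained from one for $(y,p^*x)$ by exchanging the factors. The map $A'\to A$
inducing $1_H$ is an isomorphism by Lemma~\ref{lem-iso}, so $A$ is strong.
There is therefore a map of $\{0,1\}$-rings $u\colon A\to E(H,Y)$ inducing
$1_H$. The universal properties of $E$ and $F$ give $uf=p_{Yx}$ and
$ug=1_{Yy}$, whence $g^{-1}f=1_{Yy}^{-1}\circ p_{Yx}$.
\end{proof}

\appendix
\section{Complete intersections}

An algebra over a ring $Q$ is a \emph{localised regular quotient}, or LRQ, if
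it has the form $(T^{-1}Q)/(f_1,f_2,\ldots)$ for a finite or infinite regular
sequence in a localisation $T^{-1}Q$. Put $P=\Z[\half][s_1,s_2,\ldots]$.

\begin{proposition}\label{prop-ci}
Suppose that $\OS$ is nonzero and is isomorphic, as a ring, to an LRQ of $P$.
Then every formal group over $S$ is adequate.
\end{proposition}

For example, this covers all formal groups over $\Z[\half][s_1,\ldots,s_n]$,
and over $\Z/\ell^n$ or $\mathbb{F}_\ell[\epsilon]/\epsilon^n$ for an odd
prime $\ell$. It should be compared with \cite[Theorem 1.4]{rfg}, where the
presentation of $\OS$ as an LRQ has to come from the map classifying a formal
group law for $G$.

We quote two results. The first is Quillen's theorem, with the standard
calculation of $MU_*MU$; see \cite{qu} and \cite[Part II]{ad}. For $x\in X$ it
gives
\[ \pi_0MP^X=L\bigl[\,b_{y,0}^{\pm1},b_{y,1},b_{y,2},\ldots\bigm|
   y\in X\setminus\{x\}\,\bigr],
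   \qquad t_y=\sum_{k\geq0}b_{y,k}\,t_x^{k+1}. \]
Here $L$ is the Lazard ring with $2$ inverted, which is polynomial over
$\Z[\half]$ on countably many generators, and the formal group law of $t_x$ is
the universal one. So a family of coordinates on $G$ indexed by $X$ makes
$\OS$ an algebra over $\pi_0MP^X$. A morphism preserving such families amounts
to a map of base rings preserving the formal group law and the changes of
coordinate, that is, to a map of algebras. Hence a strong realisation of
$(G,X)$ is the same thing as an $X$-ring $A$ with an algebra isomorphism
$\pi_0A\simeq\OS$, such that maps of $X$-rings $A\to B$ always correspond
bijectively under $\pi_0$ to algebra maps $\pi_0A\to\pi_0B$.

The second is \cite[Theorem 2.6]{pmm}. Let $M$ be a cofibrant strictly
commutative ring spectrum such that $\pi_*M$ is an integral domain,
concentrated in even degrees and containing $\half$. Then each graded LRQ of
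$\pi_*M$ is the homotopy ring of a commutative ring object $A$ in the derived
category of $M$-modules, such that ring maps from $A$ to any even commutative
ring object correspond bijectively under $\pi_*$ to maps of $\pi_*M$-algebras.
(The domain hypothesis takes account of a correction due to Lazarev, recorded
in the proof of \cite[Proposition 3.3]{rfg}.) Taking $M=MP^X$ and using
periodicity, we see that $X$ is admissible whenever $\OS$ is a nonzero LRQ of
$\pi_0MP^X$.

\begin{proof}[Proof of Proposition~\ref{prop-ci}]
Write $\OS=(T^{-1}P)/(f_1,f_2,\ldots)$ with the sequence regular, and let
$a_k\in\OS$ be the image of $s_k$. Choose any coordinate $x$ on $G$, and put
\[ y=-x+\sum_{k\geq1}a_kx^{k+1}. \]
This is a coordinate different from $x$. It suffices to show that every finite
set $X$ of coordinates containing $x$ and $y$ is admissible.

Make $Q=\pi_0MP^X$ into a $P$-algebra by $s_k\mapsto b_{y,k}$. By the choice of
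$y$, the structure map $Q\to\OS$ is a map of $P$-algebras. Also, $Q$ is
obtained from a polynomial ring $P[u_1,u_2,\ldots]$ by inverting finitely many
of the $u_j$. We now shift the variables, as in the proof of
\cite[Proposition 3.14]{rfg}. Choose $c_j\in T^{-1}P$ with the same image in
$\OS$ as $u_j$, and put $v_j=u_j-c_j$. In the ring
\[ (T^{-1}P)[u_1,u_2,\ldots]=(T^{-1}P)[v_1,v_2,\ldots], \]
the sequence $f_1,v_1,f_2,v_2,\ldots$ is regular with quotient $\OS$. (If the
$f_j$ run out, continue with the $v_j$ alone.) The same holds in $T^{-1}Q$,
because localisation is exact and the inverted variables map to units of
$\OS$. Thus $\OS$ is an LRQ of $Q$, and $X$ is admissible.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ad}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of
Chicago Press, 1974.

\bibitem{bms}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory},
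Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{ekmm}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules,
and algebras in stable homotopy theory}, Math. Surveys Monogr. \textbf{47},
Amer. Math. Soc., 1997.

\bibitem{la}
P.~S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and
$BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.

\bibitem{qu}
D.~Quillen, \emph{On the formal group laws of unoriented and complex cobordism
theory}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1293--1298.

\bibitem{fsfg}
N.~P. Strickland, \emph{Formal schemes and formal groups}, in: Homotopy
invariant algebraic structures, Contemp. Math. \textbf{239}, Amer. Math. Soc.,
1999, 263--352.

\bibitem{pmm}
N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc.
\textbf{351} (1999), 2569--2606; arXiv:math/0011122.

\bibitem{rfg}
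N.~P. Strickland, \emph{Realising formal groups}, Algebr. Geom. Topol.
\textbf{3} (2003), 187--205; arXiv:math/0211085.

\end{thebibliography}

\end{document}
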